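\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, urlcolor=black, citecolor=black, linkcolor=black]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Sp}{\widehat{\Theta}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ub}{\vartriangleleft}

\keywords{Wallman duality, nearness, poset, Cantor cube, locally compact, completely metrisable}
\subjclass[2020]{06A06, 54D45, 54D70, 54D80, 54E17, 54E50}
\title{Nearness Posets and the Cantor Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

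\begin{document}

\begin{abstract}
We give a short proof of Bice's extension of Wallman duality to subbases of locally compact $T_1$ spaces. One compactness argument in the Cantor cube replaces the auxiliary spectra and the patching of covers in the original proof. The same argument yields the compact case and the variant for bases. We also give a direct proof of the companion duality for completely metrisable spaces.
\end{abstract}

\maketitle

\section*{Introduction}

Wallman observed in \cite{Wallman1938} that a compact $T_1$ space can be rebuilt from a subbasis, once one knows which finite subfamilies are covers. Eight decades later, Bice \cite{Bice2019} recast this in the language of nearness, in the tradition of Morita \cite{Morita1951} and Picado and Pultr \cite{PicadoPultr2012}, and extended it to locally compact spaces. His structures are posets $\PP$ with a family $\Theta$ of formal covers. Their points are the minimal Cauchy sets, i.e.\ the minimal subsets of $\PP$ meeting every formal cover. Local compactness is expressed by a finiteness axiom for certain restrictions $\Theta|p$.

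The proof in \cite{Bice2019} reduces the local theorem to the compact one, which is derived from Zorn's lemma and the Alexander subbasis theorem. Each $\Theta|p$ receives a spectrum of its own. This is compared with the spectrum of $\Theta$, and covers from the various restrictions are then patched together. The converse requires a further analysis of non-degenerate families. All of these reductions can be avoided, thanks to two observations.
\begin{enumerate}
\item $\Theta|p$ consists of the sets that meet every member of a certain family $\KK_p$ of Cauchy sets.
\item The finiteness axiom makes $\KK_p$ closed in the Cantor cube $\{0,1\}^\PP$.
\end{enumerate}
A closed subset of the cube has a minimal member below each of its members, which supplies the points. Its compactness passes to these minimal members, which supplies the compact neighbourhoods. The converse is read off from the first observation.

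Both observations have classical ancestors. The first exhibits $\Theta|p$ as a blocker, much as in \cite{EdmondsFulkerson1970}. Minimal elements of compact ordered spaces are treated in \cite{Ward1954}, and deducing compactness from a finer compact Hausdorff topology is familiar from the patch topology of \cite{Hochster1969}. Obtaining points by Zorn's lemma from finite covers goes back to Wallman, and reappears in \cite[Theorem 4.1]{Bice2019} and \cite[Proposition 2.2]{BartosBiceVignati2025}. The closest later work is that of Bice and Kubi\'s \cite{BiceKubis2020}. It treats the same spaces with different axioms, principally for $\vee$-semilattices, by means of grills and a rather below relation.

The definitions and the dualities below are those of \cite{Bice2019}, as are the elementary facts in \S\ref{Spectrum}. Every fact we need from there is proved here. Besides Zorn's lemma and the compactness of the cube, we quote only Moore's metrisation theorem. That is needed in the last section alone, for a step where \cite{Bice2019} also quotes it.

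\section*{Outline}

After fixing notation in \S\ref{Preliminaries}, we describe the spectrum in \S\ref{Spectrum} and prove the compactness lemma in \S\ref{Cube}. The main result, \cite[Theorem 6.9]{Bice2019}, follows in \S\ref{Generalised}:
\begin{center}
\textbf{Taking spectra identifies generalised Wallman posets with\\ subbases of relatively compact sets in locally compact $T_1$ spaces.}
\end{center}
Its proof is complete at that point, and Wallman's own duality comes as a by-product.

The last two sections deal with the other dualities of \cite{Bice2019}. In \S\ref{Basic} a second application of the lemma gives the version for bases, \cite[Theorem 7.9]{Bice2019}, in which $\Theta$ need not contain every cover. In \S\ref{Metrisable} we prove the version for completely metrisable spaces, \cite[Theorem 11.6]{Bice2019}. Here we write down a complete metric, bypassing order covers, Picado--Pultr admissibility, star-regularity and \v{C}ech-completeness.

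\section{Preliminaries}\label{Preliminaries}

Fix a poset $(\PP,\leq)$. We write $\mathcal{P}(S)$ for the power set of $S$ and $\mathcal{F}(S)$ for the family of its finite subsets, including $\emptyset$. For $C,D\subseteq\PP$, put
\[\tag{Refinement}C\leq D\qquad\Leftrightarrow\qquad\forall c\in C\ \exists d\in D\ (c\leq d).\]
Here an element may stand for its singleton. For $\Theta\subseteq\mathcal{P}(\PP)$, let $\Theta^\leq$ be the family of sets refined by some member of $\Theta$. A subfamily $\Phi\subseteq\Theta$ is \emph{coinitial} if $\Theta\subseteq\Phi^\leq$.

An \emph{up-set}, in $\PP$ or in $\mathcal{P}(\PP)$, is a set closed upwards under $\leq$. A \emph{filter} is a non-empty up-set containing a common lower bound of any two of its members. An up-set $\Theta\subseteq\mathcal{P}(\PP)$ is closed under supersets. It is \emph{proper} if $\emptyset\notin\Theta$.

Compact spaces need not be Hausdorff. A set is \emph{relatively compact} if its closure is compact, and a space is \emph{locally compact} if it has a basis of such sets. In a space $X$, the empty intersection is $X$. When $\PP$ is a family of open subsets of $X$, we order it by inclusion and write
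\[\PP_x=\{p\in\PP:x\in p\}\qquad\text{and}\qquad\mathcal{C}_Y(\PP)=\{C\subseteq\PP:Y\subseteq\textstyle\bigcup C\},\]
for $x\in X$ and $Y\subseteq X$. If $\PP$ is a subbasis and $X$ is $T_1$, then $\PP_x\subseteq\PP_y$ implies $x=y$.

\section{The Spectrum}\label{Spectrum}

\begin{dfn}
Given $\Theta\subseteq\mathcal{P}(\PP)$, we call $R\subseteq\PP$ Cauchy, round or near if, respectively,
\begin{gather*}
\tag{Cauchy}\forall C\in\Theta\ (C\cap R\neq\emptyset),\\
\tag{Round}\forall r\in R\ \exists C\in\Theta\ (C\cap R\leq r),\\
\tag{Near}\exists D\in\mathcal{P}(\PP)\setminus\Theta\ \ \forall r\in R\ (D\cup\{r\}\in\Theta).
\end{gather*}
A set $D$ as in the last line is a \emph{witness} for $R$. A \emph{point} is a round Cauchy up-set. The \emph{spectrum} $\Sp$ is the set of points, with the topology generated by the sets $\Sp_p=\{R\in\Sp:p\in R\}$.
\end{dfn}

If $R$ is an up-set and $C\leq D$, then $C\cap R\leq D\cap R$. So $\Theta$ and $\Theta^\leq$ have the same spectrum, and we adopt the following convention.
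\begin{center}
\textbf{Unless stated otherwise, $\Theta\subseteq\mathcal{P}(\PP)$ is an up-set.}
\end{center}
As $\Theta$ is then closed under supersets,
\begin{equation}\label{Complement}
R\text{ is Cauchy}\qquad\Leftrightarrow\qquad\PP\setminus R\notin\Theta.
\end{equation}
Also, a witness for $R$ is a witness for any set whose elements all lie above elements of $R$. In particular, subsets of near sets are near.

\begin{prp}\label{Points}
For a Cauchy set $R$, the following are equivalent.
\begin{enumerate}
\item $R$ is a point.
\item $(\PP\setminus R)\cup\{r\}\in\Theta$, for all $r\in R$.
\item $R$ is minimal among Cauchy sets.
\end{enumerate}
\end{prp}

\begin{proof}
By \eqref{Complement}, (2) says that no $R\setminus\{r\}$ with $r\in R$ is Cauchy, which is (3). If $C\cap R\leq r$ then $C\leq(\PP\setminus R)\cup\{r\}$, so (1) implies (2). Conversely, (2) makes $R$ round. It also gives $(\PP\setminus R)\cup\{s\}\in\Theta$ whenever $s\geq r\in R$. As $R$ meets this set, $s\in R$.
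\end{proof}

By (3), distinct points are incomparable, so $\Sp$ is $T_1$. By (2), every point $R$ is near, with witness $\PP\setminus R$. We say that $C\subseteq\PP$ \emph{covers} $\Sp$ if it meets every point, i.e.\ if $\Sp=\bigcup_{c\in C}\Sp_c$. Every member of $\Theta$ covers $\Sp$, and $p\leq q$ implies $\Sp_p\subseteq\Sp_q$. If the converse of this implication also holds, we call $\Theta$ \emph{faithful}.

\begin{dfn}
Write $p\leq_\Theta q$ if $D\cup\{p\}\in\Theta$ implies $D\cup\{q\}\in\Theta$, for all $D\subseteq\PP$. We call $\Theta$ \emph{Wallman admissible} if, for all $p,q\in\PP$,
\begin{equation}\label{W}
p\leq q\qquad\Leftrightarrow\qquad\forall C\in\Theta\ ((C\setminus\{p\})\cup\{q\}\in\Theta).
\end{equation}
\end{dfn}

For up-sets, the right side of \eqref{W} is equivalent to $p\leq_\Theta q$: take $D=C\setminus\{p\}$ in one direction and $C=D\cup\{p\}$ in the other. It also follows from $p\leq q$. Thus Wallman admissibility means that ${\leq}={\leq_\Theta}$, or again that
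\begin{equation}\label{Separation}
p\nleq q\qquad\Rightarrow\qquad\exists D\ (D\cup\{p\}\in\Theta\text{ and }D\cup\{q\}\notin\Theta).
\end{equation}

\begin{prp}\label{Embedding}
Let $\PP$ be a subbasis of a $T_1$ space $X$ such that every $\PP_x$ is a point. Then $\Theta$ is Wallman admissible and $x\mapsto\PP_x$ embeds $X$ in $\Sp$. A point containing some $\PP_x$ is equal to it.
\end{prp}

\begin{proof}
If $x\in p\setminus q$ then $D=\PP\setminus\PP_x$ satisfies \eqref{Separation}. The map is injective, and the preimage of $\Sp_p$ is $p$, so it is an embedding. The last claim holds because points are minimal.
\end{proof}

\section{The Cantor Cube}\label{Cube}

We identify $\mathcal{P}(\PP)$ with the compact space $\{0,1\}^\PP$. A family $\HH\subseteq\mathcal{P}(\PP)$ has \emph{finite character} if $Q\in\HH$ is equivalent to $\mathcal{F}(Q)\subseteq\HH$. Such a family is closed under subsets and is closed in the cube.

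\begin{lem}\label{Key}
Let $\HH$ have finite character and let $\KK$ be the family of its Cauchy members. Suppose that each $C\in\Theta$ has a finite subset $G_C$ meeting every member of $\KK$. Then every member of $\KK$ contains a point, and $\Sp\cap\HH$ is a closed compact subset of $\Sp$.
\end{lem}

\begin{proof}
By hypothesis,
\[\KK=\{Q\in\HH:\forall C\in\Theta\ (Q\cap G_C\neq\emptyset)\},\]
so $\KK$ is closed in the cube. A non-empty chain in $\KK$, viewed as a decreasing net, converges to its intersection, which therefore lies in $\KK$. By Zorn's lemma, every member of $\KK$ contains a minimal member. As $\HH$ is closed under subsets, this is a minimal Cauchy set, i.e.\ a point in $\HH$.

For finite $F$, the sets $U_F=\{Q\subseteq\PP:F\subseteq Q\}$ are open in the cube and closed under supersets, and their traces on $\Sp$ form a basis. By the first paragraph, a family of them covering $\Sp\cap\HH$ covers all of $\KK$. Finitely many then cover the compact set $\KK\supseteq\Sp\cap\HH$. Lastly, $\Sp\setminus\HH$ is open, being the union of the sets $\Sp\cap U_F$ with $F\notin\HH$.
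\end{proof}

\section{Generalised Wallman Duality}\label{Generalised}

For $S\subseteq\PP$, the \emph{restriction} $\Theta|S$ is defined in \cite[\S6]{Bice2019} by
\begin{align*}
\mathcal{F}^S_\Theta&=\{F\in\mathcal{F}(\PP):F\cup S\text{ is not near}\},\\
\Theta|S&=\{C\subseteq\PP:C\cup D\in\Theta\text{ for every $D\subseteq\PP$ meeting all members of }\mathcal{F}^S_\Theta\}.
\end{align*}
If $\Theta$ is not an up-set, it is first replaced by $\Theta^\leq$. In either case $\Theta|S$ is an up-set, so (G2) below already entails our convention.

\begin{dfn}
$(\PP,\leq,\Theta)$ is a \emph{generalised Wallman poset} if
\begin{enumerate}
\item[(G1)] the finite members of $\Theta|p$ are coinitial in $\Theta|p$, for all $p\in\PP$, and
\item[(G2)] $\Theta=\Theta|\emptyset$ and ${\leq}={\leq_\Theta}$.
\end{enumerate}
\end{dfn}

Restrictions become transparent on passing to complements. Let
\[\HH_S=\{Q\subseteq\PP:F\cup S\text{ is near for all }F\in\mathcal{F}(Q)\}.\]
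This family has finite character. Let $\KK_S$ consist of its Cauchy members.

\begin{prp}\label{Blocker}
$C\in\Theta|S$ if and only if $C$ meets every member of $\KK_S$.
\end{prp}

\begin{proof}
Put $Q=\PP\setminus D$. Then $D$ meets all members of $\mathcal{F}^S_\Theta$ iff $Q\in\HH_S$. By \eqref{Complement}, $C\cup D\notin\Theta$ iff $Q\setminus C$ is Cauchy. So $C\notin\Theta|S$ iff $Q\setminus C$ is Cauchy for some $Q\in\HH_S$. As $\HH_S$ is closed under subsets, this says that some member of $\KK_S$ misses $C$.
\end{proof}

\begin{thm}\label{GenRep}
If $(\PP,\leq,\Theta)$ is a generalised Wallman poset, then $\Sp$ is a locally compact $T_1$ space and each $\Sp_p$ is relatively compact. Moreover, $\Theta$ is faithful and consists of exactly the sets that cover $\Sp$.
\end{thm}

\begin{proof}
Fix $p\in\PP$. Each $C\in\Theta$ lies in $\Theta|p$, by Proposition \ref{Blocker}. By (G1) it is refined by a finite member of the up-set $\Theta|p$, so some finite subset of $C$ lies in $\Theta|p$. This subset meets every member of $\KK_p$, so Lemma \ref{Key} applies to $\HH_p$.

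Points are near, so $\Sp_p$ lies in the closed compact set $\Sp\cap\HH_p$ and is relatively compact. The intersections of finitely many, and at least one, of the $\Sp_p$ thus form a basis of relatively compact sets. The only exception is when $\emptyset$ is a point, and then it is the only point. Either way, $\Sp$ is locally compact.

If $C\notin\Theta=\Theta|\emptyset$, then some $Q\in\KK_\emptyset$ misses $C$. Either $Q$ is empty, and so is itself a point, or $Q\in\KK_p$ for any $p\in Q$, and so contains a point. Hence $C$ does not cover $\Sp$.

Finally, if $p\nleq q$, take $D$ as in \eqref{Separation}. We have just seen that some point misses $D\cup\{q\}$. It meets $D\cup\{p\}$, so it lies in $\Sp_p\setminus\Sp_q$.
\end{proof}

\begin{thm}\label{GenRec}
Let $\PP$ be a subbasis of relatively compact sets in a $T_1$ space $X$, and let $\Theta=\mathcal{C}_X(\PP)$. Then $(\PP,\subseteq,\Theta)$ is a generalised Wallman poset and $x\mapsto\PP_x$ is a homeomorphism from $X$ onto $\Sp$.
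\end{thm}

\begin{proof}
By \eqref{Complement}, a set is Cauchy iff it contains some $\PP_x$. The sets $\PP_x$ are pairwise incomparable, so they are exactly the points. Proposition \ref{Embedding} now gives the homeomorphism and ${\leq}={\leq_\Theta}$.

A set $S$ is near iff $\bigcap S\neq\emptyset$. Indeed, subsets of $\PP_x$ are near, while if $D$ is a witness for $S$ then $\emptyset\neq X\setminus\bigcup D\subseteq\bigcap S$. Hence $\PP_x\in\KK_S$ iff every basic neighbourhood of $x$ meets $\bigcap S$, i.e.\ iff $x\in\cl(\bigcap S)$. Every member of $\KK_S$ contains some $\PP_x$, which is then also in $\KK_S$. So Proposition \ref{Blocker} gives
\[\Theta|S=\mathcal{C}_{\cl(\bigcap S)}(\PP).\]
For $S=\emptyset$ this is $\Theta|\emptyset=\Theta$. For $S=\{p\}$ it yields (G1), as $\cl(p)$ is compact.
\end{proof}

Together these prove the main result.

\begin{thm}\label{GenDuality}\
\begin{center}
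\textbf{\upshape Taking spectra identifies generalised Wallman posets with\\ subbases of relatively compact sets in locally compact $T_1$ spaces.}
\end{center}
\end{thm}

In detail, Theorem \ref{GenRep} makes $p\mapsto\Sp_p$ an order isomorphism onto such a subbasis, carrying $\Theta$ onto the family of all its covers. By Theorem \ref{GenRec}, every such subbasis with all its covers is a generalised Wallman poset, and its spectrum is the original space with the original subbasis.

\begin{rmk}
The proof of Theorem \ref{GenRep} uses only that members of $\Theta$, rather than all members of $\Theta|p$, have finite refinements in $\Theta|p$. In the presence of (G2), this weaker condition is therefore equivalent to (G1).
\end{rmk}

\begin{rmk}
Wallman's duality, in the form of \cite[Theorem 4.6]{Bice2019}, is the case $\HH=\mathcal{P}(\PP)$ of Lemma \ref{Key}. Suppose $\Phi\subseteq\mathcal{F}(\PP)$ satisfies \eqref{W} in place of $\Theta$, and put $\Theta=\Phi^\leq$. By \eqref{W}, a member of $\Phi$ stays in $\Phi$ if we add an element, or delete one lying strictly below another. Hence $\Phi=\Theta\cap\mathcal{F}(\PP)$. Every member of $\Theta$ has a finite subset in $\Theta$, so $\Sp$ is compact and every Cauchy set contains a point. By \eqref{Complement}, $\Theta$ consists of all covers of $\Sp$, and so $\Phi$ consists of the finite ones. Faithfulness is then immediate from \eqref{W}.

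Conversely, if $X$ is compact and $T_1$, its finite subbasic covers are coinitial in $\mathcal{C}_X(\PP)$, so their spectrum is $X$ by Theorem \ref{GenRec}. They satisfy \eqref{W}: if $x\in p\setminus q$, a finite subcover of $(\PP\setminus\PP_x)\cup\{p\}$ misses $x$ once $p$ is replaced by $q$.
\end{rmk}

\section{Basic Wallman Duality}\label{Basic}

For $C\subseteq\PP$ and $p\in\PP$, put $Cp=\{c\in C:\{c,p\}\text{ is near}\}$. Note that $Cp\leq Dq$ whenever $C\leq D$ and $p\leq q$. For a family $C$ of subsets of a space and a subset $A$, put $C*A=\{c\in C:c\cap A\neq\emptyset\}$.

\begin{dfn}
We call $\Theta$ \emph{nearly finite} if, for all $p\in\PP$ and $C\in\Theta$, some $E\in\Theta$ has $Ep$ finite and $Ep\leq Cp$. We call $\Theta\subseteq\mathcal{C}_X(\PP)$ \emph{$*$-coinitial} if, for all $p\in\PP$ and $C\in\mathcal{C}_X(\PP)$, some $E\in\Theta$ has $E*p\leq C$.
\end{dfn}

We first isolate an argument that recurs in \cite{Bice2019}, e.g.\ in Proposition 5.8 there.

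\begin{prp}\label{Meet}
If $\Theta$ is a filter, $C\in\Theta$ and $D$ is a witness for $\{p,q\}$, then some $e\leq p,q$ satisfies $e\leq C$ and $e\nleq D$.
\end{prp}

\begin{proof}
Take $E\in\Theta$ refining $C$, $D\cup\{p\}$ and $D\cup\{q\}$. As $D\notin\Theta$, some $e\in E$ has $e\nleq D$.
\end{proof}

\begin{cor}\label{Filters}
If $\Theta$ is a filter then so is every point, and hence $(\Sp_p)_{p\in\PP}$ is a basis. If, in addition, the hypotheses of Proposition \ref{Embedding} hold and $X\neq\emptyset$, then $Cp=C*p$ for all $C$ and $p$.
\end{cor}

\begin{proof}
A point $R$ is non-empty because $\Theta$ is. For $p,q\in R$, Proposition \ref{Meet} with $D=\PP\setminus R$ gives a common lower bound in $R$.

For the second claim, if $x\in p\cap q$ then $\{p,q\}\subseteq\PP_x$ is near. Conversely, let $D$ be a witness for $\{p,q\}$. If $D\neq\emptyset$, Proposition \ref{Meet} gives a non-empty $e\subseteq p\cap q$. If $D=\emptyset$ then $\{p\}$ and $\{q\}$ meet every $\PP_x$, so $p=q=X\neq\emptyset$.
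\end{proof}

\begin{thm}\label{BasicRep}
Let $\Theta$ be a nearly finite proper Wallman admissible filter. Then $(\Sp_p)_{p\in\PP}$ is a basis of relatively compact sets in the non-empty $T_1$ space $\Sp$. Moreover, $\Theta$ is faithful and is represented as a $*$-coinitial family of covers.
\end{thm}

\begin{proof}
Fix $p$ and let $\HH=\mathcal{P}(\PP p)$. Given $C\in\Theta$, take $E\in\Theta$ and a finite $G\subseteq C$ with $Ep\leq G$. Then $E$ refines $G\cup(\PP\setminus\PP p)$, so $G$ meets every Cauchy subset of $\PP p$. Thus Lemma \ref{Key} applies. As $\Sp_p\subseteq\HH$, the set $\Sp_p$ is relatively compact, and
\begin{equation}\label{Local}
\text{every Cauchy subset of $\PP p$ contains a point.}
\end{equation}

If $C$ covers $\Sp$ then, by \eqref{Local}, $\PP p\setminus C$ is not Cauchy, i.e.\ $C\cup(\PP\setminus\PP p)\in\Theta$. Any element $c$ of this cover with $\Sp_c\cap\Sp_p\neq\emptyset$ lies in $\PP p$ and hence in $C$. This is $*$-coinitiality.

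Now let $p\nleq q$. Take $D$ as in \eqref{Separation} and add $q$ to it, so that $D$ is a witness for $\{p\}$ containing $q$. For any $C\in\Theta$, Proposition \ref{Meet} gives $e\leq p$ and $c\in C$ with $e\leq c$ and $e\nleq D$. As $e\nleq q$, \eqref{Separation} shows that $\{e\}$ is near, and hence so is $\{c,p\}$. Thus $c\in\PP p\setminus D$, which proves that this set is Cauchy. By \eqref{Local} it contains a point. That point misses $D$ and meets $D\cup\{p\}$, so it lies in $\Sp_p\setminus\Sp_q$.

In particular, $\Sp\neq\emptyset$ if $|\PP|\geq2$. Otherwise $\PP$ is a finite Cauchy set, as $\Theta$ is proper, and so contains a minimal one.
\end{proof}

\begin{thm}\label{BasicRec}
Let $\PP$ be a basis of relatively compact sets in a $T_1$ space $X\neq\emptyset$, and let $\Theta\subseteq\mathcal{C}_X(\PP)$ be a $*$-coinitial filter. Then $\Theta$ is nearly finite, proper and Wallman admissible, and $x\mapsto\PP_x$ is a homeomorphism from $X$ onto $\Sp$.
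\end{thm}

\begin{proof}
As $X\neq\emptyset$, $\Theta$ is proper. Put $p^\perp=\{q\in\PP:p\cap q=\emptyset\}$. If $E*p\leq C$ and $p^\perp\subseteq C$ then $E\leq C$. So, by $*$-coinitiality,
\begin{equation}\label{Perp}
\text{every cover of $X$ containing some $p^\perp$ lies in $\Theta$.}
\end{equation}
For $x\in p$, this applies to $(\PP\setminus\PP_x)\cup\{p\}$. Hence the Cauchy set $\PP_x$ is a point, and Proposition \ref{Embedding} and Corollary \ref{Filters} apply.

Take any point $R$ and any $p\in R$. As $R$ is near, $R\subseteq\PP p=\PP*p$, so $\PP\setminus R\supseteq p^\perp$. Since $\PP\setminus R\notin\Theta$, it is not a cover, by \eqref{Perp}. Thus $R$ contains, and so equals, some $\PP_x$.

Lastly, for $C\in\Theta$ and $p\in\PP$, choose a finite $G\subseteq C*p$ covering $\cl(p)$. As $\PP$ is a basis, $E=G\cup p^\perp$ covers $X$. Then $E\in\Theta$ and $Ep=G\subseteq Cp$.
\end{proof}

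Theorems \ref{BasicRep} and \ref{BasicRec} again describe mutually inverse constructions.

\begin{thm}\label{BasicDuality}\
\begin{center}
\textbf{\upshape Taking spectra identifies nearly finite proper Wallman admissible filters with $*$-coinitial filters of covers from bases of relatively compact sets in non-empty locally compact $T_1$ spaces.}
\end{center}
\end{thm}

\section{Complete Metrisability}\label{Metrisable}

In this section $\Theta$ is a filter. We call it \emph{countably based} if it has a coinitial sequence, which includes the case that $\Theta$ is itself countable. Put $\dot{\PP}=\{p\in\PP:\{p\}\text{ is near}\}$ and
\[\tag{Uniformly Below}p\ub q\qquad\Leftrightarrow\qquad\exists C\in\Theta\ (Cp\leq q).\]
Note that $p\leq p'\ub q'\leq q$ implies $p\ub q$.

\begin{dfn}
We call $\Theta$ \emph{admissible} if each $p\in\PP$ is the supremum of $\{s:s\ub p\}$. We call $R\subseteq\PP$ \emph{regular} if for each $r\in R$ there is $s\in R$ with $s\ub r$, and \emph{linked} if $\{p,q\}$ is near for all $p,q\in R$. The subspace of $\Sp$ formed by the regular points is denoted by $\widetilde\Theta$.
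\end{dfn}

Suppose $\Theta$ is admissible. Then $p\ub q$ implies $p\leq q$, so the regular filters are exactly the $\ub$-filters of \cite{Bice2019}. If $p\notin\dot{\PP}$ then $\PP p=\emptyset$, so $p\ub q$ for all $q$ and $p$ is the minimum of $\PP$. Thus every filter other than $\PP$ lies in $\dot{\PP}$.

\begin{prp}\label{RegularPoints}
The regular points are exactly the linked regular Cauchy up-sets, and also exactly the regular Cauchy filters contained in $\dot{\PP}$.
\end{prp}

\begin{proof}
Points are near filters, and filters in $\dot{\PP}$ are linked. It remains to see that a linked regular set $R$ is round. Given $r\in R$, take $s\in R$ and $C\in\Theta$ with $Cs\leq r$. Then $C\cap R\subseteq Cs\leq r$.
\end{proof}

For an open cover $\UU$ of a space, put $\st(A,\UU)=\bigcup(\UU*A)$ and $\st^2(x,\UU)=\st(\st(x,\UU),\UU)$. A filter $\Theta\subseteq\mathcal{C}_X(\PP)$ is
\begin{itemize}
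\item \emph{compatible} if the sets $\st(x,C)$, $C\in\Theta$, form a neighbourhood base at each $x$;
\item \emph{locally uniform} if, for all $x$ and $C\in\Theta$, some $D\in\Theta$ has $\st^2(x,D)\subseteq\st(x,C)$;
\item \emph{complete} if every Cauchy $\ub$-filter contains some $\PP_x$.
\end{itemize}
The first two conditions together say that the double stars $\st^2(x,C)$ form a neighbourhood base at each $x$. Moore's metrisation theorem \cite[Theorem 5.4.2]{Engelking1989} states that a $T_1$ space is metrisable if it has a sequence of open covers whose double stars form a neighbourhood base at each point.

\begin{thm}\label{MetricRep}
Let $\Theta$ be a countably based admissible filter. Then $X=\widetilde\Theta$ is completely metrisable, and $p\mapsto X_p=X\cap\Sp_p$ is an order isomorphism onto a basis of $X$. It represents $\Theta$ as a complete, locally uniform, compatible filter of covers.
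\end{thm}

\begin{proof}
Fix a coinitial sequence $(C_n)_{n\geq0}$ in $\Theta$. The $X_p$ form a basis, by Corollary \ref{Filters}.

\emph{The order.} Let $p_0=p\nleq q$, and suppose $p_n\nleq q$ has been chosen. Admissibility gives $s\ub p_n$ with $s\nleq q$. Take $E\in\Theta$ with $E\leq C_n$ and $Es\leq p_n$. As $s\ub q$ fails, some $e\in Es$ has $e\nleq q$. Admissibility now gives $p_{n+1}\ub e$ with $p_{n+1}\nleq q$. Then $p_{n+1}\ub p_n$ and $p_{n+1}\leq C_n$. The up-set generated by the $p_n$ is thus a regular Cauchy filter omitting $q$, and so it lies in $X_p\setminus X_q$.

\emph{The covers.} A regular Cauchy filter other than $\PP$ belongs to $X$. If $\PP$ is itself a regular Cauchy filter, it also contains a member of $X$: this follows from the previous step if $|\PP|\geq2$, and otherwise $\PP$ is a point. So $\Theta$ is complete.

Put $\UU_n=\{X_c:c\in C_n\}$. Given $R\in X_p$, take $s,t\in R$ with $t\ub s\ub p$, and $n$ with $C_nt\leq s$ and $C_ns\leq p$. As points are near, $\st(X_t,\UU_n)\subseteq X_s$ and $\st(X_s,\UU_n)\subseteq X_p$. Hence $\st^2(R,\UU_n)\subseteq X_p$. So $\Theta$ is compatible and locally uniform, and Moore's theorem gives a metric $d\leq1$ inducing the topology of $X$.

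\emph{The complete metric.} Let $B_n$ be the set of all $s$ such that $s\ub t\ub c$ for some $t\in\PP$ and $c\in C_n$. Every regular point meets $B_n$. So, with $d(x,\emptyset)=1$, the function
\[f_n(x)=\sup_{s\in B_n}d(x,X\setminus X_s)\]
is strictly positive and $1$-Lipschitz. The topology of $X$ is therefore also induced by
\[\rho(x,y)=d(x,y)+\sum_n2^{-n}\min\{1,|f_n(x)^{-1}-f_n(y)^{-1}|\}.\]
Given a $\rho$-Cauchy sequence $(x_k)$, consider the linked up-set
\[Q=\{p\in\PP:x_k\in X_p\text{ for all large }k\}.\]
It meets each $B_n$. Indeed, $(f_n(x_k)^{-1})_k$ is bounded, so there is $\varepsilon>0$ with $f_n(x_k)>\varepsilon$ for all $k$. Choose $k$ with $d(x_k,x_l)<\varepsilon$ for all $l\geq k$, and then $s\in B_n$ with $d(x_k,X\setminus X_s)>\varepsilon$. This $s$ lies in $Q$.

Consequently $R=\{p:\exists r\in Q\ (r\ub p)\}\subseteq Q$ is a linked up-set meeting each $C_n$, and so it is Cauchy. To see that it is regular, take $p\in R$, with $r\in Q$ and $C_nr\leq p$. Choose $s\in Q$ with $s\ub t\ub c\in C_n$. Then $c\in Q$, so $c\in C_nr$ and $c\leq p$. Thus $t\in R$ and $t\ub p$. By Proposition \ref{RegularPoints}, $R\in X$, and $R\subseteq Q$ says that $x_k\to R$.
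\end{proof}

\begin{rmk}
The descending sequence and the passage from $Q$ to $R$ are modelled on \cite[Theorems 10.10 and 11.4]{Bice2019}. The formula for $\rho$ adapts the usual remetrisation of a $G_\delta$ set to a complete sequence of covers in the sense of Frol\'{\i}k \cite{Frolik1960}. No iterated regularisation of $\Theta$ is needed, because shrinking each $C_n$ twice is enough.
\end{rmk}

\begin{thm}\label{MetricRec}
Let $\PP$ be a basis of a $T_1$ space $X$ and let $\Theta\subseteq\mathcal{C}_X(\PP)$ be a complete, locally uniform, compatible filter. Then $\Theta$ is admissible and $x\mapsto\PP_x$ is a homeomorphism from $X$ onto $\widetilde\Theta$.
\end{thm}

\begin{proof}
If $X=\emptyset$ then $|\PP|\leq1$, so $\Theta$ is admissible, and $\widetilde\Theta=\emptyset$ by completeness. Assume $X\neq\emptyset$. Compatibility makes each Cauchy up-set $\PP_x$ round, so Proposition \ref{Embedding} and Corollary \ref{Filters} apply. As $Cp=C*p$ covers $p$ for all $C\in\Theta$, $p\ub q$ implies $p\subseteq q$. If $x\in p$, take $C\in\Theta$ with $\st^2(x,C)\subseteq p$. Any $c\in C$ containing $x$ then has $c\ub p$. Hence each $\PP_x$ is regular and $p=\bigcup\{s:s\ub p\}$, so $\Theta$ is admissible. By completeness, every regular point contains, and so equals, some $\PP_x$.
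\end{proof}

Combining Theorems \ref{MetricRep} and \ref{MetricRec} gives the last duality.

\begin{thm}\label{MetricDuality}\
\begin{center}
\textbf{\upshape Taking regular points identifies countably based admissible filters with countably based, complete, locally uniform, compatible filters of covers from bases of completely metrisable spaces.}
\end{center}
\end{thm}

The space is presented in \cite{Bice2019} as the spectrum of $\Theta^{\mathsf{R}}$, the closure of $\Theta$ under $C\mapsto C^\vartriangleright=\{s:\exists c\in C\ (s\ub c)\}$. This is the same space. Regular points of $\Theta$ meet all members of $\Theta^{\mathsf{R}}$, so they are points of $\Theta^{\mathsf{R}}$. Conversely, the operation is monotone and $C^\vartriangleright\leq C$, so $\Theta^{\mathsf{R}}$ generates a filter. Each of its points $R$ is thus a $\Theta$-Cauchy filter. It is regular, because if $C\in\Theta^{\mathsf{R}}$ and $C\cap R\leq r$ then any $s\in C^\vartriangleright\cap R$ has $s\ub r$. By the completeness in Theorem \ref{MetricRep}, $R$ contains a member of $\widetilde\Theta$, and by minimality it equals that member.

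\end{document}
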